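# A SHORT PROOF OF THE ORACLE PROPERTY IN SEMIPARAMETRIC REGRESSION MODELING

Claude

*Autonomous unpublished manuscript*

Li and Liang (2008) established the rate of convergence and the oracle property of a penalized quasi-likelihood estimator for generalized varying-coefficient partially linear models. Their proof rests on a uniform expansion of a local likelihood estimator. We give a short, self-contained proof that needs no uniform convergence theory. A single fourth-moment inequality, summed over the design points, shows both that all the local fits are consistent and that their total nonlinear effect is negligible. What remains is a variance calculation. The proof covers the whole bandwidth range of the original theorem, removes its logarithmic factor and allows unbounded covariates. We also state the hypotheses that the original argument uses tacitly, with examples of what fails without them.

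**1. Introduction.** A semiparametric regression lets some effects vary freely while the others remain parametric. For a response $Y$ and covariates $U\in\mathbb R$, $X\in\mathbb R^p$ and $Z\in\mathbb R^d$, the generalized varying-coefficient partially linear model with link $g$ is

$$
g\{E(Y\mid U,X,Z)\}=X^T\alpha_0(U)+Z^T\beta_0. \tag{1.1}
$$

Li and Liang [10] estimate $\alpha_0$ by local likelihood with bandwidth $h$, and then select the components of $Z$ by the penalized likelihood of Fan and Li [3]. Their main result is the oracle property of this estimator (Theorem 2 of [10], which builds on Theorem 1 there). We prove both theorems. Their likelihood ratio test for $\alpha_0$ is a separate result and is not considered here.

The difficulty is to account for the effect of the estimated $\alpha_0$ on the score for $\beta$. Following Carroll et al. [1], the proof in [10] expands the local estimator uniformly in $u$. It uses the uniform convergence theorem of Mack and Silverman [11], the convexity lemma of Pollard [13], a uniform lemma on maximizers from [1], and a second expansion to sharpen the remainder. Among later work, Kai, Li and Zou [7] treat a quantile analogue under the same bandwidth conditions, Lam and Fan [9] study profile likelihood in (1.1), and Kong, Linton and Xia [8] give general uniform expansions for plug-in problems.

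Our starting point is that the procedure uses only the $n$ local fits at $U_1,\dots,U_n$. We bound the error of the $i$th fit by an explicit quantity $\Delta_i$, and its linearization error by $\Delta_i^2$, up to constants. Expanding a fourth power gives

$$
E\sum_{i=1}^n\Delta_i^4\le C\Big(nh^4+\frac1{nh^2}\Big). \tag{1.2}
$$

The two terms on the right are precisely the two bandwidth conditions. The sum on the left controls $\max_i\Delta_i$ and, by the Cauchy–Schwarz inequality, the accumulated linearization error. Thus (1.2) replaces all the uniform theory above. It also needs only $nh^2\to\infty$, where [10] assumes $nh^2/\log(1/h)\to\infty$.

This use of (1.2) is our contribution, and the other ingredients are classical. Localizing a maximizer by concavity is the method of Hjort and Pollard [5]. Linearizing in the nuisance estimate and then projecting follows Newey [12] and Powell, Stock and Stoker [14], with the projection of Hoeffding [6]. Cattaneo and Jansson [2] study the bias that arises in two-step kernel estimators at small bandwidths. The treatment of the penalty is that of [3]. Each step we need is proved below.

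Section 2 defines the estimator, states the theorems and compares their hypotheses with those of [10]. Section 3 lists the regularity conditions and contains the proofs.

**2. Variable selection for the parametric component.** Let $O_i=(U_i,X_i,Z_i,Y_i)$, $i=1,\dots,n$, be independent observations from (1.1) with a common distribution. Let $Q(\mu,y)=\int_\mu^y(s-y)/V(s)\,ds$, with any dispersion constant absorbed into the variance function $V$.

2.1. *Penalized likelihood.* Put $K_h(t)=K(t/h)/h$. The pilot estimate $\tilde\alpha(u)$ is the $a$-component of a maximizer over $(a,b,\beta)$ of

$$
\sum_{j=1}^nQ\big[g^{-1}\{X_j^Ta+(U_j-u)X_j^Tb+Z_j^T\beta\},Y_j\big]K_h(U_j-u). \tag{2.1}
$$

The plug-in likelihood and its penalized version are

$$
\ell(\beta)=\sum_{i=1}^nQ\big[g^{-1}\{X_i^T\tilde\alpha(U_i)+Z_i^T\beta\},Y_i\big],
\qquad
\mathcal L_P(\beta)=\ell(\beta)-n\sum_{j=1}^dp_{\lambda_j}(|\beta_j|).
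$$

The penalties may depend on $n$. Statements that a maximizer exists are meant with probability tending to one.

2.2. *Sampling properties.* Write $\beta_0=(\beta_{10}^T,0^T)^T$, where the first $s$ coordinates are the nonzero ones. Partition $\hat\beta$ in the same way, and define

$$
\mathbf b_n=\big\{p'_{\lambda_j}(|\beta_{j0}|)\operatorname{sgn}(\beta_{j0})\big\}_{j\le s},
\qquad
\Sigma_\lambda=\operatorname{diag}\big\{p''_{\lambda_j}(|\beta_{j0}|)\big\}_{j\le s}.
$$

Let $a_n$ and $b_n$ be the largest absolute entries of $\mathbf b_n$ and $\Sigma_\lambda$, respectively, and put $\gamma_n=n^{-1/2}+a_n$.

THEOREM 1. *Assume the regularity conditions of Section 3. If $a_n\to0$, $b_n\to0$, $nh^4\to0$ and $nh^2\to\infty$, then $\mathcal L_P$ has a local maximizer with $\hat\beta-\beta_0=O_P(\gamma_n)$.*

To describe the limit law, set $W=(X^T,Z^T)^T$, $R=X^T\alpha_0(U)+Z^T\beta_0$ and

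$$
q_k(x,y)=\frac{\partial^k}{\partial x^k}Q\{g^{-1}(x),y\},
\qquad
\rho_l(x)=\frac{\{dg^{-1}(x)/dx\}^l}{V\{g^{-1}(x)\}}.
$$

Abbreviate $\xi=q_1(R,Y)$ and $\omega=-q_2(R,Y)$. Since $q_1(x,y)=\{y-g^{-1}(x)\}\rho_1(x)$, model (1.1) gives

$$
E(\xi\mid U,W)=0,\qquad E(\omega\mid U,W)=\rho_2(R). \tag{2.2}
$$

Let $J$ extract the first $p$ coordinates of a vector of any length, and define

$$
\Sigma(u)=E\{\rho_2(R)WW^T\mid U=u\},\qquad M(u)=E\{\rho_2(R)ZX^T\mid U=u\},
$$

$$
B=E\{\rho_2(R)ZZ^T\},\qquad \Gamma=\xi\,M(U)J\,\Sigma^{-1}(U)W.
$$

Let $B_1$ be the leading $s\times s$ block of $B$, and let $\Sigma$ be the covariance matrix of the first $s$ coordinates of $\xi Z-\Gamma$. The first $s$ coordinates of $\Gamma$ form the vector $\Gamma_1(U)$ of [10]. The vector multiplying $\Sigma^{-1}(u)$ there must be read as $W$, as its dimension and the proof in [10] require.

THEOREM 2. *Assume the conditions of Theorem 1. Suppose that, for every $j>s$, $\sqrt n\lambda_j\to\infty$ and*

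$$
\liminf_{n\to\infty}\ \inf_{0<t\le Cn^{-1/2}}\lambda_j^{-1}p'_{\lambda_j}(t)>0
\qquad\text{for every }C>0. \tag{2.3}
$$

*Then every root-$n$ consistent local maximizer of $\mathcal L_P$ satisfies $P(\hat\beta_2=0)\to1$ and*

$$
\sqrt n\,(B_1+\Sigma_\lambda)\big\{\hat\beta_1-\beta_{10}+(B_1+\Sigma_\lambda)^{-1}\mathbf b_n\big\}\xrightarrow{D}N(0,\Sigma).
$$

*If $a_n=O(n^{-1/2})$, a root-$n$ consistent local maximizer with both properties exists even when (2.3) is weakened to*

$$
\liminf_{n\to\infty}\ \liminf_{t\to0+}\lambda_j^{-1}p'_{\lambda_j}(t)>0. \tag{2.4}
$$

2.3. *Issues arising from the hypotheses.* Unlike [10], we need no bound on $Z$ and no smoothness of the density of $U$ or of the conditional moments. On the other hand, the conditions printed in [10] omit three things that its proof uses, and without them the statements are false. This subsection explains how we supply them. It plays no part in the proofs.

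*Nondegeneracy.* The proof in [10] inverts $f(u)\Sigma(u)$ uniformly in $u$, where $f$ is the density of $U$. Condition (ii) below states this requirement. If instead $f(u)\asymp u^3$ near an endpoint $0$, the two smallest $U_i$ are separated by a gap of order $n^{-1/4}\gg h$. One window then contains a single observation, and (2.1) does not determine $\tilde\alpha$.

*Tails of $X$.* No tail condition on $X$ is printed in [10]. Its proof, however, applies the theorem of [11] to $q_1X$ and $q_2XX^T$, and bounds a third-derivative term uniformly. Our condition (iv) is the usual likelihood domination condition for these terms. It follows from the conditions of [10] when $X$ is bounded, and it allows many unbounded designs. Some such condition is necessary, as the next example shows.

EXAMPLE 2.1. Take the following independent variables: $U$ uniform on $[0,1]$, $Z$ uniform on $\{1,2\}$, $Y$ Poisson with mean one, and $X$ symmetric with $P(|X|>x)=x^{-5/2}$ for $x\ge1$. Use the Poisson likelihood with log link, no penalty, $h=n^{-1/3}$ and $K(t)=3|t|(1-|t|)_+$. Then $\alpha_0=0$, $\beta_0=0$, the printed conditions hold, and $\Sigma(u)$ is constant and nonsingular.

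In the window around an independent uniform point $u$, the largest $|X_j|$ is $O_P\{(nh)^{2/5}\}$. The local Hessian is therefore asymptotically constant on neighborhoods of radius $C(nh)^{-1/2}$. By concavity and the central limit theorem, $n^{1/3}\tilde\alpha(u)$ has a nondegenerate normal limit.

Let $I$ index the largest $|X_i|$, which is of order $n^{2/5}$. The fit at $U_I$ ignores observation $I$ because $K(0)=0$, and so does the fit at $u$ with probability tending to one. Hence $n^{1/3}\tilde\alpha(U_I)$ has the same limit, and it is independent of the sign of $X_I$. It follows that $X_I\tilde\alpha(U_I)>n^{1/20}$ with probability tending to $1/2$. On that event,
$$\ell'(\beta)\le2\sum_iY_i-\exp(n^{1/20}-2)\qquad\text{for all }|\beta|\le1,$$
and the right side is negative with probability tending to one. No consistent local maximizer exists.

*Uniformity of the penalty.* The conditions in [10] restrict $p''_{\lambda_j}$ only at $|\beta_{j0}|$, and $p'_{\lambda_j}$ near zero only through (2.4). The proof uses both on shrinking neighborhoods, which is what condition (v) and (2.3) express; compare Fan and Peng [4]. For the SCAD and $L_1$ penalties with $\lambda_j\to0$ and $\sqrt n\lambda_j\to\infty$, both hold automatically.

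EXAMPLE 2.2. Consider a model with identity link and standard normal errors. The penalty $\lambda\min(t,n^{-2})$ satisfies (2.4). Yet the unpenalized estimator is a root-$n$ consistent local maximizer, and it is not sparse. So (2.4) cannot give sparsity of every such maximizer.

Next let $d=1$ and $\beta_0>0$. Take a smooth $p'\ge0$ that vanishes at $\beta_0$ and equals one outside an interval of length $n^{-2}$ around it. Then $a_n=b_n=0$. With probability tending to $1/2$, $\ell'$ is negative on that interval, and $\mathcal L_P$ has no stationary point within $O(n^{-1/2})$ of $\beta_0$. So Theorem 1 needs a condition such as (v).

**3. Proofs.** We write $|\cdot|$ for the Euclidean norm of a vector or matrix. The letters $C$ and $c$ denote positive constants independent of $n$, $i$ and $j$. Throughout, $nh^4\to0$, $nh^2\to\infty$ and $n$ is large.

*Regularity conditions:*

(i) The function $Q\{g^{-1}(x),y\}$ is concave and three times continuously differentiable in $x\in\mathbb R$.

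(ii) The support $\Omega$ of $U$ is a compact interval. On $\Omega$, $\alpha_0''$ is continuous, $c\le f\le C$ and $\Sigma(u)\ge cI$.

(iii) The kernel $K$ is a bounded symmetric density with bounded support.

(iv) For some $\epsilon>0$, the envelope
$$
F=\max_{k=1,2,3}\ |W|^k\sup_{|t|\le\epsilon|W|}|q_k(R+t,Y)|
$$
satisfies $E(F^2\mid U)\le C$ and $EF^4<\infty$.

(v) Each $p_{\lambda_j}$ is nonnegative, vanishes at $0$ and is continuous on $(0,\infty)$. For $j\le s$ and every $C$,
$$\sup_{|t|\le C\gamma_n}\big|p''_{\lambda_j}(|\beta_{j0}|+t)-p''_{\lambda_j}(|\beta_{j0}|)\big|\to0.$$

A finite union of intervals may replace $\Omega$ without any change in the proof. If $W$ is bounded, then so is $R$. Each $q_k$ is affine in $y$ and $\rho_1$ does not vanish, so $F\le C(1+|\xi|)$. Condition (iv) then follows from the assumptions in [10] that $E(\xi^2\mid U=u)$ is smooth and that $\xi$ has more than four moments. Condition (iv) also holds in Poisson and logistic regression with Gaussian covariates independent of $U$, where $F\le C(1+Y)e^{C|W|}$.

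We first rewrite the local problem. Put
$$D(t)=(X^T,Z^T,tX^T)^T,\qquad D_{ij}=D_j\{(U_j-U_i)/h\},\qquad K_{ij}=K_h(U_j-U_i),$$
where a single subscript indicates the observation used. At $u=U_i$, take the parameter
$$\theta=\big(a-\alpha_0(U_i),\ \beta-\beta_0,\ h\{b-\alpha_0'(U_i)\}\big).$$
Then (2.1), divided by $n-1$, becomes

$$
L_i(\theta)=\frac1{n-1}\sum_{j=1}^nK_{ij}\,Q\{g^{-1}(R_j+e_{ij}+D_{ij}^T\theta),Y_j\},
$$

where $e_{ij}=X_j^T\{\alpha_0(U_i)+(U_j-U_i)\alpha_0'(U_i)-\alpha_0(U_j)\}$. Whenever $K_{ij}\neq0$,

$$
|e_{ij}|\le Ch^2|W_j|,\qquad |D_{ij}|\le C|W_j|. \tag{3.1}
$$

Collect the local score, information and envelope in

$$
T_i=(\eta_i,H_i,m_i)=\frac1{n-1}\sum_{j\ne i}K_{ij}\big(\xi_jD_{ij},\ \omega_jD_{ij}D_{ij}^T,\ F_j\big).
$$

By (2.2) and (iv), $E(\eta_i\mid O_i)=0$, $E(m_i\mid O_i)\le C$ and $E(H_i\mid O_i)=A_h(U_i)$, where

$$
A_h(u)=\int_{u+ht\in\Omega}K(t)f(u+ht)\,E\{\rho_2(R)D(t)D(t)^T\mid U=u+ht\}\,dt.
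$$

By (ii), the quadratic form of $A_h(u)$ at $(a,v,b)$ is at least
$$c\int_{u+ht\in\Omega}K(t)\big(|a+tb|^2+|v|^2\big)\,dt.$$
The range of integration contains the positive or the negative half of the support of $K$, and each half gives a fixed positive definite form. Hence, for some $c_0>0$,

$$
A_h(u)\ge c_0I\qquad\text{for all }u\in\Omega. \tag{3.2}
$$

Finally, define

$$
\Delta_i=h+\Big(\frac{F_i}{nh}\Big)^{1/2}+|T_i-E(T_i\mid O_i)|.
$$

The three terms account for the smoothing bias, the influence of observation $i$ on its own fit, and sampling noise.

LEMMA 1. *Inequality (1.2) holds. In particular, $\sum_i\Delta_i^4=o_P(1)$ and $\max_i\Delta_i=o_P(1)$.*

PROOF. Given $O_i$, each coordinate of $T_i$ is an average of $n-1$ i.i.d. variables $\zeta_j$ with $|\zeta_j|\le CK_{ij}F_j$. Conditioning on $U_j$ gives $E(\zeta_j^2\mid O_i)\le C/h$. Integrating first over $U_i$ gives $E\zeta_j^4\le C/h^3$.

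A sum of $m$ centered i.i.d. variables $\zeta$ has fourth moment at most $mE\zeta^4+3m^2(E\zeta^2)^2$. Applying this conditionally on $O_i$, we get

$$
E|T_i-E(T_i\mid O_i)|^4\le C\{(nh)^{-3}+(nh)^{-2}\}\le C(nh)^{-2}.
$$

The other two terms of $\Delta_i$ have fourth moments $h^4$ and $EF^2/(nh)^2$. Now sum over $i$. □

LEMMA 2. *There is a constant $\delta>0$ such that, whenever $\Delta_i\le\delta$, the function $L_i$ attains its maximum and every maximizer $\hat\theta_i$ satisfies*

$$
|\hat\theta_i|\le C\Delta_i,\qquad |\hat\theta_i-A_h^{-1}(U_i)\eta_i|\le C\Delta_i^2.
$$

PROOF. Let $|\theta|$ be below a small constant, so that $|e_{ij}+D_{ij}^T\theta|\le\epsilon|W_j|$ by (3.1). In $\nabla L_i(\theta)$, expand $q_1$ about $R_j$ for $j\neq i$, and bound the term $j=i$ directly. By (3.1) and the definition of $F$,

$$
|\nabla L_i(\theta)-\eta_i+H_i\theta|\le Cm_i(h^2+|\theta|^2)+\frac{CF_i}{nh}.
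$$

Here $m_i\le C+\Delta_i$ and $|\{H_i-A_h(U_i)\}\theta|\le\Delta_i|\theta|$, while $h^2$ and $F_i/(nh)$ are at most $\Delta_i^2$. For $\Delta_i\le1$ we therefore have

$$
|\nabla L_i(\theta)-\eta_i+A_h(U_i)\theta|\le C(\Delta_i^2+|\theta|^2). \tag{3.3}
$$

On the sphere $|\theta|=2\Delta_i/c_0$, the bounds (3.2), (3.3) and $|\eta_i|\le\Delta_i$ give

$$
\theta^T\nabla L_i(\theta)\le|\theta|\,(\Delta_i-2\Delta_i+C\Delta_i^2)<0,
$$

provided that $\delta$ is small. By concavity, $L_i$ strictly decreases along every ray beyond this sphere. So maximizers exist and lie inside it, which is the first bound. The second is (3.3) at $\theta=\hat\theta_i$, combined with (3.2). □

The next lemma reduces the problem to a parametric one.

LEMMA 3. *For any sequence $r_n\to0$,*

$$
\sup_{|\beta-\beta_0|\le r_n}|n^{-1}\ell''(\beta)+B|=o_P(1). \tag{3.4}
$$

*Moreover,*

$$
n^{-1/2}\ell'(\beta_0)=n^{-1/2}\sum_{i=1}^n(\xi_iZ_i-\Gamma_i)+o_P(1), \tag{3.5}
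$$

*where the summands are i.i.d. with mean zero and finite variance.*

PROOF. By Lemma 1, with probability tending to one Lemma 2 applies to all $i$ at once. Note that $\tilde\alpha(U_i)-\alpha_0(U_i)=J\hat\theta_i$. By the mean value theorem, uniformly over $|\beta-\beta_0|\le r_n$,

$$
\Big|n^{-1}\ell''(\beta)+n^{-1}\sum_i\omega_iZ_iZ_i^T\Big|\le C\big(\max_i\Delta_i+r_n\big)\,n^{-1}\sum_iF_i=o_P(1).
$$

The law of large numbers now gives (3.4).

By Taylor's theorem and Lemma 2, the $i$th term of $\ell'(\beta_0)$ differs from

$$
\xi_iZ_i-\omega_iZ_iX_i^TJA_h^{-1}(U_i)\eta_i
$$

by at most $CF_i\Delta_i^2$. These errors are negligible, because

$$
n^{-1/2}\sum_iF_i\Delta_i^2\le\Big(n^{-1}\sum_iF_i^2\Big)^{1/2}\Big(\sum_i\Delta_i^4\Big)^{1/2}=o_P(1).
$$

Substituting the definition of $\eta_i$, we obtain

$$
n^{-1/2}\ell'(\beta_0)=n^{-1/2}\sum_i\xi_iZ_i-\frac1{\sqrt n\,(n-1)}\sum_{i\ne j}\psi_{ij}+o_P(1), \tag{3.6}
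$$

where $\psi_{ij}=\omega_iZ_iX_i^TJA_h^{-1}(U_i)K_{ij}D_{ij}\xi_j$.

We have $E(\psi_{ij}\mid O_i)=0$ and $E|\psi_{ij}|^2\le CE(F_i^2F_j^2K_{ij}^2)\le C/h$. Put $\bar\psi_j=E(\psi_{ij}\mid O_j)$. The variable $\psi_{ij}-\bar\psi_j$ has mean zero given either $O_i$ or $O_j$. Two such variables are therefore uncorrelated unless they involve the same unordered pair of indices, and so

$$
E\Big|\frac1{\sqrt n\,(n-1)}\sum_{i\neq j}(\psi_{ij}-\bar\psi_j)\Big|^2\le\frac C{nh}\to0.
$$

Thus the normalized double sum in (3.6) equals $n^{-1/2}\sum_j\bar\psi_j+o_P(1)$. Both $\bar\psi_j$ and $\Gamma_j$ are centered functions of $O_j$, so it remains only to show that $E|\bar\psi_j-\Gamma_j|^2\to0$.

Define $P_h=fMJA_h^{-1}$ and $P=(MJ\Sigma^{-1},\,0)$ on $\Omega$, with $\Sigma^{-1}=\Sigma^{-1}(u)$, and extend both by zero. Then

$$
\bar\psi_j=\xi_j\int K(t)P_h(U_j-ht)D_j(t)\,dt,\qquad
\Gamma_j=\xi_j\int K(t)P(U_j)D_j(t)\,dt.
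$$

By Lebesgue's differentiation theorem and the symmetry of $K$, for almost every $u\in\Omega$ the matrix $A_h(u)$ converges to a block diagonal matrix with first block $f(u)\Sigma(u)$. Together with (3.2) and (iv), this shows that $P_h\to P$ boundedly almost everywhere, hence in $L^2(\mathbb R)$. Jensen's inequality, (ii), (iv) and the continuity of translation in $L^2$ give

$$
E|\bar\psi_j-\Gamma_j|^2\le C\sup_{t\in\operatorname{supp}K}\|P_h(\cdot-ht)-P\|_{L^2}^2\to0.
$$

This proves (3.5). Its summands are centered by (2.2) and bounded in norm by $CF_i$. □

PROOF OF THEOREM 1. By (v) and $b_n\to0$, we can choose $r_n\to0$ with $r_n/\gamma_n\to\infty$ so slowly that
$$\sup_{|t|\le r_n}|p''_{\lambda_j}(|\beta_{j0}|+t)|\to0\qquad\text{for }j\le s.$$
The function $\mathcal L_P$ is upper semicontinuous, so it has a maximizer $\hat\beta=\beta_0+v$ on the ball $|v|\le r_n$. Discard the nonnegative penalties with $j>s$ and expand the remaining terms. By (3.4),

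$$
0\le\frac{\mathcal L_P(\hat\beta)-\mathcal L_P(\beta_0)}n\le\big\{n^{-1}|\ell'(\beta_0)|+\sqrt s\,a_n\big\}|v|-\tfrac12v^TBv+o_P(1)|v|^2.
$$

The matrix $B$ is positive definite by (ii), and $n^{-1}\ell'(\beta_0)=O_P(n^{-1/2})$ by (3.5). Hence $|v|=O_P(\gamma_n)=o_P(r_n)$. With probability tending to one, $\hat\beta$ is interior to the ball and is thus a local maximizer. □

PROOF OF THEOREM 2. For any root-$n$ consistent $\hat\beta$, Lemma 3 gives

$$
n^{-1}\ell'(\hat\beta)=n^{-1}\sum_i(\xi_iZ_i-\Gamma_i)-B(\hat\beta-\beta_0)+o_P(n^{-1/2})=O_P(n^{-1/2}). \tag{3.7}
$$

At a local maximizer, each nonzero coordinate satisfies

$$
n^{-1}\ell_j'(\hat\beta)=p'_{\lambda_j}(|\hat\beta_j|)\operatorname{sgn}(\hat\beta_j). \tag{3.8}
$$

Let $j>s$. If $0<|\hat\beta_j|\le Cn^{-1/2}$, then by (2.3) the right side of (3.8) has modulus at least $c\lambda_j$, with $c$ depending on $C$. By (3.7) and $\sqrt n\lambda_j\to\infty$, this event has probability tending to zero. Since $C$ is arbitrary, $P(\hat\beta_2=0)\to1$.

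For $j\le s$, condition (v) shows that the right sides of (3.8) form the vector $\mathbf b_n+\Sigma_\lambda(\hat\beta_1-\beta_{10})+o_P(n^{-1/2})$. Comparison with the first $s$ coordinates of (3.7) yields

$$
\sqrt n\,\{(B_1+\Sigma_\lambda)(\hat\beta_1-\beta_{10})+\mathbf b_n\}=n^{-1/2}\sum_i(I_s,0)(\xi_iZ_i-\Gamma_i)+o_P(1).
$$

The central limit theorem gives the stated limit.

Finally, assume only (2.4), with $a_n=O(n^{-1/2})$. The proof of Theorem 1, run on the subspace $\beta_2=0$, gives a root-$n$ consistent local maximizer $\hat\beta=(\hat\beta_1,0)$ within that subspace. By (3.7), (2.4) and the continuity of $\ell'$, with probability tending to one $\hat\beta$ has a neighborhood in which
$$n^{-1}|\ell_j'(\beta)|\le c\lambda_j\quad\text{and}\quad p_{\lambda_j}(|\beta_j|)\ge c\lambda_j|\beta_j|\qquad\text{for all }j>s.$$
Near $\hat\beta$ we then have $\mathcal L_P(\beta_1,\beta_2)\le\mathcal L_P(\beta_1,0)\le\mathcal L_P(\hat\beta)$. So $\hat\beta$ is a sparse local maximizer in $\mathbb R^d$, and the preceding paragraph applies to it. □
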